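\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\ex}{{\rm ex}}
\newcommand{\V}{{\cal V}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\vk}{\varkappa}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The boundary of number triangles\\ with affine multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We solve the boundary problem for every number triangle generated by
a two--term recursion with positive affine coefficients. This six--parameter
family contains the Pascal, Stirling and Eulerian triangles and the triangles
of two--colour urn schemes. The boundary is an interval, the closure of one or
two convergent sequences, or an interval with a sequence attached, and it
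always equals the Martin boundary. We locate the transitions between these
types, give formulas for the extreme solutions, and find all limit regimes for
the Martin kernel.
\end{abstract}

\section{Introduction and main results}

An {\it affine triangle\/} is an array $(D_{nk}:\ 0\le k\le n)$ generated from
$D_{00}=1$ by the recursion
$$
D_{n+1,k}=L_{nk}D_{nk}+R_{n,k-1}D_{n,k-1}
$$
(entries outside the triangle are zero), with multiplicities
\begin{equation}\label{mult}
L_{nk}=\alpha+a(n-k)+bk,\qquad R_{nk}=\beta+c(n-k)+dk .
\end{equation}
This is the recursion of \cite[Problem 6.94]{GKP}. We assume $\alpha,\beta>0$
and $a,b,c,d\ge0$, which says exactly that all multiplicities are positive. The
Eulerian triangle has $L_{nk}=k+1$ and $R_{nk}=n-k+1$. Replacing the latter by
$R_{nk}=2n-k+2$ produces the second--order Eulerian numbers
\cite[Section 6.2]{GKP}:
$$
\begin{array}{ccccccccc}
&&&&1&&&&\\
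&&&1&&2&&&\\
&&1&&8&&6&&\\
&1&&22&&58&&24&\\
1&&52&&328&&444&&120
\end{array}
$$

Let $\V$ be the convex set of nonnegative solutions to the {\it dual\/}
recursion
\begin{equation}\label{dual}
V_{nk}=L_{nk}V_{n+1,k}+R_{nk}V_{n+1,k+1},\qquad V_{00}=1.
\end{equation}
Its set of extreme points $\ex(\V)$ is the {\it boundary\/} of the triangle.
Put $\theta(V)=\alpha V_{10}\in[0,1]$. For the Eulerian triangle, Gnedin and
Olshanski \cite{GO} proved that $\theta$ identifies the boundary with two
sequences converging to $\frac12$, together with their limit. Our aim is to
find the boundary for all values of the six parameters.

The {\it reflection\/} $k\to n-k$ exchanges $(\alpha,a,b)$ with $(\beta,d,c)$
and $\theta$ with $1-\theta$. If $c=0$ the value of $d$ does not affect the
problem (see Section \ref{M}), and we take $d=0$. Likewise we take $a=0$ if
$b=0$. Call the left side of the triangle {\it discrete\/} if
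$$
b>2a,\qquad\text{or}\qquad c=0\ \text{ and }\ b>a,
$$
and call the right side discrete if $c>2d$, or $b=0$ and $c>d$. When $b>a$ or
$c>d$, set
$$
\theta^*=\frac{\alpha(c-d)_+}{\alpha(c-d)_++\beta(b-a)_+}\,.
$$

\begin{theorem}\label{thm1}
The map $\theta$ is a homeomorphism of $\ex(\V)$ onto a closed set
$\Theta\subset[0,1]$. If neither side is discrete, then $\Theta=[0,1]$.
Otherwise $\Theta=\Theta_L\cup\Theta_R$, where
$$
\Theta_L=\begin{cases}
\{\theta_0,\theta_1,\dots\}\cup\{\theta^*\}&\text{if the left side is discrete},\\
[\theta^*,1]&\text{if it is not},
\end{cases}
$$
the sequence $1=\theta_0>\theta_1>\cdots$ converges to $\theta^*$, and
$\Theta_R\subset[0,\theta^*]$ is described in the same way by reflection.
\end{theorem}

\noindent We write $W(\theta)$ for the extreme solution with parameter
$\theta\in\Theta$, and call $W(1)$ and $W(0)$ {\it trivial}. The second--order
Eulerian triangle lies exactly on the threshold $c=2d$, and its boundary is
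$$
\Theta=[0,\tfrac13]\cup\{1,\tfrac34,\tfrac{53}{81},\dots\}.
$$

Several subfamilies have been treated before. Gnedin \cite{Gn} extended the
result of \cite{GO} to $a=d=0$ with arbitrary $\alpha,\beta$. The same paper
covers $c=0$, $b>a$, and, following Pitman, the case $a=b$, $c=d$. Gnedin and
Pitman \cite{GP} solved the Stirling case $c=0$, $\alpha=b$. That $\theta$
embeds the boundary in $[0,1]$ for arbitrary positive multiplicities is also
known \cite{GP2,Gn}. In ergodic theory, the Euler graph was shown to carry a
unique fully supported ergodic measure \cite{FP,PV}, and Strasser \cite{St}
proved the same for a class of its generalizations. By Theorem \ref{thm1} this
uniqueness fails whenever $\Theta$ contains an interval. To our knowledge the
boundary for general parameters, and the threshold $b=2a$, have not been found
before.

The second result describes how the boundary is approached. Let
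$D^{N\vk}_{nk}$ be the entry $(N,\vk)$ of the array generated by the same
recursion from a unit placed at $(n,k)$. The {\it Martin kernel\/} is
$V^{N\vk}_{nk}=D^{N\vk}_{nk}/D_{N\vk}$. Up to reflection, every affine triangle
belongs to one of the cases A--E in the table below, which assigns to it a
statistic $g_N$ and a range. In case D,
$$
\sigma=\frac{(a-b)(d-c)}{ad-bc}\in(0,1),\qquad
q=\frac{c(a-b)}{c(a-b)+b(d-c)}\,.
$$
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
case&subcase&$g_N(\vk)$&range\\ \hline
A: $b>a$&$b>2a$ or $c=0$&$\vk$&$\{0,1,\dots,\infty\}$\\
&$b=2a$, $c>0$&$\vk/\log N$&$[0,\infty]$\\
&$b<2a$, $c>0$&$\vk/N^{2-b/a}$&$[0,\infty]$\\
B: $a=b$, $c=d$&$ac>0$ or $a=c=0$&$\vk/N$&$[0,1]$\\
&$a>0=c$&$\vk/\log N$&$[0,\infty]$\\
C: $a=b>0$, $0<c<d$&&$\frac{d-c}{c}\log N-\log\log N-\frac N\vk$&$[-\infty,\infty]$\\
D: $0<b<a$, $0<c<d$&$\sigma\ne\frac12$&$(\vk-qN)/N^{\max(\sigma,1-\sigma)}$&$[-\infty,\infty]$\\
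&$\sigma=\frac12$&$(\vk-qN)/(\sqrt N\log N)$&$[-\infty,\infty]$\\
E: $0<b<a$, $c=0$&&$\vk/N^{1-b/a}$&$[0,\infty]$\\ \hline
\end{tabular}
\end{center}

\begin{theorem}\label{thm2}
Let $(N,\vk)$ run through a sequence of vertices with $N\to\infty$.

{\rm(i)} Unless both $b>a$ and $c>d$, the arrays $V^{N\vk}$ converge if and
only if $g_N(\vk)$ tends to a point $x$ of its range. The limit depends only on
$x$, and this gives a bijection of the range onto $\ex(\V)$.

{\rm(ii)} If $b>a$ and $c>d$, let $\widehat g_N$ be the statistic of the
reflected triangle. Then $V^{N\vk}$ converge if and only if $g_N(\vk)$ has a
finite limit, or $\widehat g_N(N-\vk)$ has a finite limit, or both tend to
infinity. These regimes, with the values of the finite limits, are in bijection
with $\ex(\V)$. The last regime gives $W(\theta^*)$.

In particular, every limit of the Martin kernel is extreme.
\end{theorem}

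Next come the formulas. Put $r^*=(b-a)/(c-d)$ if $(b-a)(c-d)>0$, and
$r^*=\infty$ if $b>a$, $c\le d$. Thus $\theta^*=\alpha/(\alpha+\beta r^*)$ in
case A.

\begin{theorem}\label{thm3}
{\rm(i)} Let the left side be discrete and $\lambda=b-a$. Define power series
$\Phi=1+\cdots$, $\Psi=z+\cdots$, $\Xi=1+\cdots$ by
\begin{equation}\label{series}
\begin{gathered}
\lambda z\Phi'=\Phi(a\Phi+c\Psi-a),\qquad
\lambda z\Psi'=\Psi(b\Phi+d\Psi-a),\\
\lambda z\Xi'=\Xi(\alpha\Phi+\beta\Psi-\alpha),
\end{gathered}
\end{equation}
taking $\Phi=1$ if $c=0$. Then
\begin{equation}\label{Wm}
W_{nk}(\theta_m)=\frac{[z^m]\,\Xi\,\Phi^{n-k}\Psi^k}
{([z^m]\,\Xi)\ \prod_{i=0}^{n-1}(\alpha+ai+\lambda m)}\,.
\end{equation}

{\rm(ii)} In case A with $b\le2a$, $c>0$, in case C, and in case D with
$\sigma\le\frac12$, take a positive solution of the Lotka--Volterra system
\begin{equation}\label{LV}
\dot X=X(aX+cY),\qquad \dot Y=Y(bX+dY),\qquad \dot Z=Z(\alpha X+\beta Y)
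\end{equation}
with $Y/X$ nonconstant, and with $Y/X<r^*$ in case A. Then
$ZX^{n-k}Y^k=\int_0^\infty e^{st}m_{nk}(s)\,ds$ with real--analytic $m_{nk}$,
and for each $s>0$ the array
\begin{equation}\label{Us}
U^s_{nk}=s^{-n}\,m_{nk}(s)/m_{00}(s)
\end{equation}
is an extreme solution. These are all the solutions for which the limit $x$ of
$g_N$ is finite and, in cases A and D, nonzero.

{\rm(iii)} If $(b-a)(c-d)>0$, the solution
\begin{equation}\label{Vstar}
V^*_{nk}=(r^*)^k\Big/\prod_{i=0}^{n-1}\bigl(\alpha+\beta r^*+(a+cr^*)i\bigr)
\end{equation}
is extreme, except in case D with $\sigma>\frac12$. In that case the nontrivial
extremes are obtained by conditioning the law of $V^*$ on the limit of $g_N$.
\end{theorem}

\noindent Formulas for cases B and E are \eqref{WB} and \eqref{WE} below.

When $a+c=b+d$, the multiplicities \eqref{mult} give the contents of a balanced
urn after $n$ draws, $k$ of which were of the second colour. Its ratio of
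eigenvalues is $\sigma=(a-b)/(a+c)$.

\begin{corollary}\label{tail}
For a balanced urn with $b,c>0$, the tail $\sigma$--field of the sequence of
compositions is trivial if $\sigma\le\frac12$. If $\sigma>\frac12$, it is
generated, modulo null sets, by $\lim (K_n-qn)/n^\sigma$, where $K_n$ counts
the draws of the second colour.
\end{corollary}

Section \ref{M} develops the order properties of the Martin boundary. The
discrete and the continuous families of solutions are constructed in Sections
\ref{D} and \ref{C}. The proofs are assembled in Section \ref{P} and finished
in Section \ref{EOP}. Section \ref{T} extends Theorem \ref{thm1} to negative
$a$ or $d$, which covers permutations counted by peaks. The last section
contains examples.

\section{The weighted graph and the Martin boundary}\label{M}

Join $(n,k)$ to $(n+1,k)$ by a {\it left\/} edge of weight $L_{nk}$, and to
$(n+1,k+1)$ by a {\it right\/} edge of weight $R_{nk}$. The weight of a path is
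the product of the weights of its edges, so $D^{N\vk}_{nk}$ is the total weight
of the paths from $(n,k)$ to $(N,\vk)$. Each $V\in\V$ defines a law $\PP_V$ of
a random path $(n,K_n)_{n\ge0}$: an initial segment ending at $(n,k)$ has
probability equal to its weight times $V_{nk}$. Then
$$
\PP_V(K_n=k)=D_{nk}V_{nk},\qquad
\PP_V(K_n=k\mid K_N=\vk)=D_{nk}V^{N\vk}_{nk},
$$
and $\theta(V)=\PP_V(K_1=0)$. The laws $\PP_V$ are exactly the Markov laws with
these backward transition probabilities. This class of laws is unchanged if
$L$ is multiplied by a positive function of $n-k$, or $R$ by a positive
function of $k$, since all paths with a given endpoint gain the same factor. We
may therefore rescale $L$ and $R$ separately, and choose $\beta$ and $d$ freely
when $c=0$.

The set $\V$ is compact under pointwise convergence. The {\it Martin
boundary\/} $\partial\V\subset\V$ is the compact set of limit points of
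$V^{N\vk}$ as $N\to\infty$. We use the following standard facts
\cite{DF,Dy,Ke}.
\begin{itemize}
\item[(F)] Under $\PP_V$ the arrays $V^{NK_N}$ converge almost surely to a
random extreme solution $W_\infty$, which has mean $V$ and generates the tail
$\sigma$--field modulo null sets. The solution $V$ is extreme if and only if
$W_\infty$ is nonrandom. Conditioning $\PP_V$ on a tail event gives a law of
the same class.
\end{itemize}

Put $\theta_N(\vk)=\alpha V^{N\vk}_{10}$ and $\Theta=\theta(\ex(\V))$. The
coupling in the next proof comes from \cite{GO,GP2}.

\begin{lemma}\label{order}
The function $\theta_N$ is nonincreasing. There are constants $C_n$ such that
$$
|V^{N\vk}_{nk}-V^{N\vk'}_{nk}|\le C_n|\theta_N(\vk)-\theta_N(\vk')|
\qquad(1\le n\le N).
$$
\end{lemma}

\begin{proof}
Let $\vk<\vk'$. Run backward chains $K,K'$ from $(N,\vk)$ and $(N,\vk')$,
independently until they meet and together afterwards. Then $K_n\le K'_n$ for
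all $n$, so $\theta_N(\vk)-\theta_N(\vk')=\PP(K_1\ne K_1')$. From states $k<k'$
on level $n$, the chains can follow the disjoint trajectories
$j\mapsto\max(k-n+j,0)$ and $j\mapsto\max(k'-n+j,1)$ down to level $j=1$. Hence
$\PP(K_1\ne K_1')\ge\varepsilon_n\PP(K_n\ne K_n')$, with $\varepsilon_n>0$
independent of $N,\vk,\vk'$.
\end{proof}

\begin{lemma}\label{gaps}
{\rm(a)} If $W$ is extreme and $\theta_N(\vk)\to\theta(W)$ along a sequence of
vertices with $N\to\infty$, then $V^{N\vk}\to W$.

{\rm(b)} If $V\in\partial\V$ is not extreme, then $V$ is a mixture of two
extremes $W^\pm$ with $\theta(W^-)<\theta(V)<\theta(W^+)$, and $\Theta$ has no
point strictly between $\theta(W^-)$ and $\theta(W^+)$.

{\rm(c)} The set $\ex(\V)$ is compact, and $\theta$ maps it homeomorphically
onto $\Theta$.
\end{lemma}

\begin{proof}
By (F), an extreme $W$ is the limit of $V^{Nk_N}$ for a sequence $k_N$ defined
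on all levels. Lemma \ref{order} now gives (a). In particular $\theta$ is
injective on $\ex(\V)$.

Let $V=\lim V^{N\vk}$, and let $W$ be extreme with $\theta(V)<\theta(W)$. Then
$\vk>k_N$ eventually, so by the coupling $K_n$ is stochastically larger under
$\PP_V$ than under $\PP_W$. Applying $\theta_n$ and letting $n\to\infty$ gives
$\theta(W_\infty)\le\theta(W)$, $\PP_V$--almost surely. The opposite inequality
holds if $\theta(V)>\theta(W)$.

If $V$ is not extreme, then $\theta(V)\notin\Theta$ by (a). The variable
$\theta(W_\infty)$ takes values in $\Theta$ and has mean $\theta(V)$. We have
just shown that it lies between $\sup(\Theta\cap[0,\theta(V)))$ and
$\inf(\Theta\cap(\theta(V),1])$. So it takes exactly these two values, which
proves (b). A limit $V$ of extremes belongs to $\partial\V$ and has
$\theta(V)\in\overline\Theta$. By (b) it is extreme, and (c) follows.
\end{proof}

We shall recognize boundary points by a variant of the squeezing argument of
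\cite{GP}. In this variant the law of large numbers need only hold for some
approximating distributions.

\begin{definition}
Let $J$ be an open interval and $g_N$ a nondecreasing function on level $N$. A
continuous family $(W^x)_{x\in J}$ in $\V$ is {\it tracked\/} by $g_N$ if for
each $x$ there are probability distributions $\pi_N$ on the levels such that
$\sum_\vk\pi_N(\vk)V^{N\vk}\to W^x$, and $g_N\to x$ in $\pi_N$--probability.
\end{definition}

\begin{lemma}\label{squeeze}
Let $(W^x)$ be tracked by $g_N$ and let $x\in J$. Along any sequence of
vertices with $N\to\infty$:

{\rm(a)} if $\liminf g_N(\vk)>x$, then
$\limsup\theta_N(\vk)\le\theta(W^x)$, and if $\limsup g_N(\vk)<x$, then
$\liminf\theta_N(\vk)\ge\theta(W^x)$;

{\rm(b)} if $g_N(\vk)\to x$, then $V^{N\vk}\to W^x$.

\noindent In particular $W^x\in\partial\V$, and $\theta(W^x)$ is nonincreasing
in $x$.
\end{lemma}

\begin{proof}
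If $\liminf g_N(\vk)>x$, then $\pi_N\{k<\vk\}\to1$. The $\pi_N$--mean of
$\theta_N$ tends to $\theta(W^x)$, so (a) follows from monotonicity. By (a) and
continuity, $g_N(\vk)\to x$ implies $\theta_N(\vk)\to\theta(W^x)$. In
particular $\theta_N\to\theta(W^x)$ in $\pi_N$--probability. The inequality of
Lemma \ref{order} then shows that $V^{N\vk}-\sum_k\pi_N(k)V^{Nk}\to0$.
\end{proof}

\begin{lemma}\label{cond}
Suppose that $g_N(K_N)\to\xi\in J$ almost surely under $\PP_V$, and that $\xi$
has a density which is positive almost everywhere on $J$. Suppose the
conditional laws given $\xi=x$ have a version $\PP_{Q^x}$ which is continuous
in $x\in J$. Then $(Q^x)$ is tracked by $g_N$, every $Q^x$ is extreme, and
$\theta(Q^x)$ is strictly decreasing.
\end{lemma}

\begin{proof}
Take for $\pi_N$ the law of $K_N$ given $|\xi-x|<\varepsilon_N$, where
$\varepsilon_N\to0$ sufficiently slowly. This shows that the family is tracked,
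so $W_\infty=Q^\xi$. Thus $Q^x$ is extreme for almost all $x$, and for all $x$
by compactness. If $\theta(Q^x)$ were constant on an interval $I$, then
$\PP_V(\,\cdot\mid\xi\in I)$ would be an extreme law with a nonconstant tail
variable $\xi$.
\end{proof}

\section{Discrete sides}\label{D}

In this section the left side is discrete. If $c=0$, then $\Phi=1$, $\Psi=z$
and $\Xi=e^{\beta z/\lambda}$. If $c>0$, put $\varphi=\Phi-1$. For the Taylor
coefficients, \eqref{series} reads
$$
\lambda(j-1)\Psi_j=[z^j]\,\Psi(b\varphi+d\Psi),\qquad
(\lambda j-a)\varphi_j=[z^j]\,(a\varphi^2+c\Phi\Psi).
$$
Since $\lambda>a$, these equations determine the series, and
$$
\varphi_1=\frac c{b-2a}>0 .
$$
This inequality is the source of the threshold $b=2a$. The numbers
$e_j=|\varphi_j|+|\Psi_j|$ satisfy $e_j\le C\sum_{0<i<j}e_ie_{j-i}$ for
$j\ge2$. Comparison with Catalan numbers shows that $\Phi$ and $\Psi$, and
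hence $\Xi$, converge near $0$.

\begin{lemma}\label{discrete}
The right--hand side of \eqref{Wm} is an extreme solution $W^m$, and
$V^{Nm}\to W^m$. The numbers $\theta_m=\theta(W^m)$ decrease strictly from
$\theta_0=1$.
\end{lemma}

\begin{proof}
Let $C_{nk}=[z^m]\,\Xi\Phi^{n-k}\Psi^k$. Applying $\lambda z\frac d{dz}$ to the
product and using \eqref{series} gives
\begin{equation}\label{Crec}
(\alpha+an+\lambda m)\,C_{nk}=L_{nk}C_{n+1,k}+R_{nk}C_{n+1,k+1}.
\end{equation}
For $k>m$ we have $C_{nk}=0$. Let $k\le m$. If $c=0$, then $C_{nk}$ is a
positive number independent of $n$. If $c>0$, it is a polynomial in $n$ of
degree $m-k$ with leading coefficient $\varphi_1^{m-k}/(m-k)!$. So $C_{nk}>0$
for large $n$, and then for all $n$ by descending induction in \eqref{Crec}.
Hence $W^m\in\V$.

Under $W^m$ we have $K_n\le m$. The probability of a right step from $(n,k)$
with $k<m$ is
$$
\frac{R_{nk}\,C_{n+1,k+1}}{(\alpha+an+\lambda m)\,C_{nk}}\ge\frac{\rm const}{n}
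\qquad\text{for large $n$}.
$$
Therefore $K_n\to m$ almost surely. By (F), $W_\infty=\lim V^{Nm}$ is
nonrandom and equals $W^m$. The $W^m$ are distinct, so the last assertion
follows from Lemmas \ref{order} and \ref{gaps}.
\end{proof}

The following equation will appear several times:
\begin{equation}\label{ratio}
\frac{dr}{dw}=\frac{r\,\bigl(b-a-(c-d)r\bigr)}{1+r}\,,\qquad r>0 .
\end{equation}
Its solutions exist for all real $w$. If $b>a$, a solution starting near $0$
increases to $r^*$.

\begin{lemma}\label{inf}
We have $\inf_m\theta_m\le\theta^*$.
\end{lemma}

\begin{proof}
The series $\Xi$, $\Xi\Phi$, $\Xi\Psi$ have nonnegative coefficients, and
$\alpha\Xi\Phi+\beta\Xi\Psi=\alpha\Xi+\lambda z\Xi'$. Let $z_0$ be the radius
of convergence of $\Xi$. Then $\Phi,\Psi,\Xi$ extend to a positive solution of
\eqref{series} on $(0,z_0)$, with $\Phi\ge1$. Put $r=\Psi/\Phi$. By \eqref{Wm},
$$
\frac{\sum_m\theta_m(\alpha+\lambda m)\Xi_mz^m}{\sum_m(\alpha+\lambda m)\Xi_mz^m}
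=\frac{\alpha}{\alpha+\beta r(z)}\qquad(0<z<z_0).
$$
In the variable $w$ defined by $dw=(\Phi+\Psi)\,dz/(\lambda z)$, the function
$r$ solves \eqref{ratio}. It remains to see that $w\to\infty$ as
$z\uparrow z_0$. This is clear if $z_0=\infty$. Suppose $z_0<\infty$ and $w$
stays bounded. The logarithms of $\Phi,\Psi,\Xi$ have bounded $w$--derivatives,
so they have finite limits at $z_0$. The solution then continues analytically
through $z_0$, contrary to Pringsheim's theorem.
\end{proof}

\section{A Lotka--Volterra flow}\label{C}

In this section we are in case A with $b\le2a$ and $c>0$, in case C, or in case
D with any $\sigma$. In case D we rescale so that
\begin{equation}\label{norm}
a+c=b+d=1,\quad\text{whence}\quad r^*=1,\quad\sigma=a-b=d-c,\quad
q=\frac c{b+c}=\frac c{1-\sigma}\,.
\end{equation}
Systems like \eqref{LV} were used by Flajolet, Dumas and Puyhaubert \cite{FDP}
to enumerate urn histories; see also \cite{BSV}. Here we follow the solution
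towards $t=-\infty$ and invert a Laplace transform.

Take a solution as in Theorem \ref{thm3}(ii), and put $r=Y/X$. In the variable
$w$ defined by $dw=(X+Y)\,dt$, the logarithms of $X,Y,Z$ have bounded
derivatives, so the solution exists for all $w$. The ratio $r$ obeys
\eqref{ratio}. As $w$ runs over $\mathbb R$, it moves monotonically
\begin{itemize}
\item from $r_0=0$ to $r^*$ in case A, and from $r_0=0$ to $\infty$ in case C;
\item from $r_0=1$ to $0$, or from $r_0=1$ to $\infty$, in case D.
\end{itemize}
Since $X$ increases, $X+Y$ is bounded as $w\to-\infty$. Hence $t$ ranges over
an interval $(-\infty,T)$. The functions $F_{nk}=ZX^{n-k}Y^k$ satisfy
$\dot F_{nk}=L_{nk}F_{n+1,k}+R_{nk}F_{n+1,k+1}$, and therefore
\begin{equation}\label{deriv}
F_{nk}^{(N-n)}=\sum_\vk D^{N\vk}_{nk}F_{N\vk}
=ZX^N\sum_\vk V^{N\vk}_{nk}D_{N\vk}\,r^\vk .
\end{equation}

For large negative $t$ put $\tau=\log(-t)$, $u=-tX$, $v=-tY$. With a prime
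denoting $d/d\tau$,
\begin{equation}\label{uv}
u'=u(1-au-cv),\quad v'=v(1-bu-dv),\quad(\log Z)'=-\alpha u-\beta v .
\end{equation}
The function $E=1/u$ satisfies $E'=a+cr-E$. So, as $\tau\to\infty$, the point
$(u,v)$ tends to $(1,r_0)/(a+cr_0)$, which is an equilibrium of the first two
equations.

\begin{lemma}\label{density}
For $t<T$ we have $F_{nk}(t)=\int_0^\infty e^{st}m_{nk}(s)\,ds$, where
$m_{nk}\ge0$ is real--analytic on $(0,\infty)$ and $m_{00}>0$. The arrays
\eqref{Us} belong to $\V$. The values $\theta(U^s)$, $s>0$, include
$\alpha/(\alpha+\beta r(t))$ for every $t<T$.
\end{lemma}

\begin{proof}
By \eqref{deriv} all derivatives of $F_{nk}$ are positive, and by \eqref{uv}
$F_{nk}(-\infty)=0$. Bernstein's theorem \cite{Wi} gives
$F_{nk}(t)=\int e^{st}\mu(ds)$ for a measure $\mu$ on $(0,\infty)$.

On a small neighbourhood of an equilibrium, the flow of a polynomial vector
field is defined and bounded for all complex times of modulus at most $\pi$.
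Thus $u,v$ extend to bounded holomorphic functions on a half--strip
${\rm Re}\,\tau>\log t_0$, $|{\rm Im}\,\tau|<\pi$, with $t_0$ large. By
\eqref{uv}, $F_{nk}$ extends holomorphically, with at most polynomial growth,
to $\{|t|>t_0\}\setminus{\mathbb R}_+$.

For large $j$, the $j$--fold integral of $\mu$ is given by the Laplace
inversion integral of $(-t)^{-j}F_{nk}(t)$ along ${\rm Re}\,t=-2t_0$. Bend the
two ends of this line, at heights $\pm2t_0$, so that they run horizontally to
$+\infty$, and call the new contour $\cal C$. Differentiating $j$ times shows
that $\mu$ has the analytic density
$$
m_{nk}(s)=\frac1{2\pi i}\int_{\cal C}e^{-st}F_{nk}(t)\,dt .
$$
The recursion for $\dot F_{nk}$ becomes
$s\,m_{nk}=L_{nk}m_{n+1,k}+R_{nk}m_{n+1,k+1}$.

The function $X$ plays the role of $Z$ for the triangle with
$(\alpha,\beta)=(a,c)$. So it too is the transform of a nonzero analytic
density $m_X\ge0$. Since $F_{10}=ZX$, we have $m_{10}=m_{00}*m_X$. Both factors
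have only isolated zeros, so $m_{10}>0$ and $s\,m_{00}\ge\alpha m_{10}>0$. It
follows that $U^s\in\V$. Finally,
$$
\frac{\alpha}{\alpha+\beta r(t)}=\frac{\alpha F_{10}}{\dot F_{00}}
=\frac{\int\theta(U^s)\,se^{st}m_{00}(s)\,ds}{\int se^{st}m_{00}(s)\,ds}\,,
$$
and an average of a continuous function is one of its values.
\end{proof}

Let $G_N(r)=\sum_\vk D_{N\vk}r^\vk$. For fixed $s>0$ and large $N$ define
$$
\pi_N^s(\vk)=D_{N\vk}r^\vk/G_N(r),\qquad r=r(-N/s).
$$
Laplace's method, as in the Post--Widder inversion formula, gives
$$
F_{nk}^{(N-n)}(-N/s)=\int_0^\infty z^{N-n}e^{-Nz/s}m_{nk}(z)\,dz
=N!\,(s/N)^{N+1}\bigl(s^{-n}m_{nk}(s)+o(1)\bigr).
$$
Compare this with \eqref{deriv}, noting that $X=us/N$ and that
$\log Z(-N/s)=\log Z(-N)+O(1)$. We obtain
\begin{gather}
\sum_\vk\pi_N^s(\vk)V^{N\vk}\to U^s,\label{PW}\\
\log G_N(r)=c_N-N\log u+O(1)\qquad\text{at }\tau=\log(N/s),\label{free}
\end{gather}
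where $c_N$ does not depend on $s$.

We use \eqref{free} to locate $\pi^s_N$. Put $\delta=d-c$ and $h=\log r$, so
that $h'=u(a-b-\delta r)\ne0$. Define $p$ by $-(\log u)'=p\,h'$, that is,
$p=E'/(a-b-\delta r)$. Since $E''=crh'-E'$, differentiation gives
\begin{equation}\label{p}
p'=cv-(1-\delta v)\,p .
\end{equation}
We need some elementary facts about an equation $y'=f-\kappa y$ in which
$\kappa(\tau)\to\kappa_0>0$. They follow from variation of constants and
l'H\^opital's rule.
\begin{itemize}
\item If $f\to0$, then $y\to0$. If $f$ decays exponentially, so does $y$.
\item If $f\sim C\tau^{-j}e^{-\nu\tau}$ with $\nu<\kappa_0$, then
$y\sim f/(\kappa_0-\nu)$.
\item If $f\sim Ce^{-\kappa_0\tau}$ and $\kappa-\kappa_0$ is integrable, then
$y\sim\tau f$.
\end{itemize}

{\it Case A.} Put $\rho=b/a\in(1,2]$. Here $h'\to1-\rho$, so $r$ and $E-a$
decay exponentially. Then $h'-(1-\rho)$ is integrable, and
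$v\sim v_1e^{-(\rho-1)\tau}$ with $v_1>0$. By \eqref{p},
$$
p\sim\frac{cv}{2-\rho}\quad(\rho<2),\qquad p\sim c\tau v\quad(\rho=2).
$$

{\it Case C.} Here $h'=-\delta v$ and $v'/v=(1-p)h'$, so $(1/v)'=\delta(1-p)$.
As $v\to0$ we get $p\to0$, then $v\sim1/(\delta\tau)$, and then $p\sim cv$. The
difference $y=p-cv$ solves $y'=\delta vp+c\delta v^2(1-p)-y$, so
$y\sim2c\delta v^2$. Therefore $1/p-1/(cv)$ has a finite limit. Integrating
$(1/v)'$ gives $1/v=\delta\tau+O(\log\tau)$, hence
$\delta p=c/\tau+O(\tau^{-2}\log\tau)$. Using this to integrate $(1/v)'$ again,
we find
$$
\frac1p=\frac\delta c\,\tau-\log\tau+C_0+o(1),\qquad h'\sim-\frac1\tau\,.
$$

{\it Case D.} Here $(r-1)'=-\sigma v(r-1)$ and $v\to1$. So $r-1$, $E-1$ and
$v-1$ decay exponentially, and
\begin{equation}\label{rD}
r-1\sim\epsilon e^{-\sigma\tau},\qquad h'\sim-\sigma\epsilon e^{-\sigma\tau},
\qquad\epsilon\ne0 .
\end{equation}
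From $(E-1)'=c(r-1)-(E-1)$ we get $E-1\sim q(r-1)$, so $v-1\sim(1-q)(r-1)$.
Equation \eqref{p} can be written $(p-q)'=q(v-1)-(1-\sigma v)(p-q)$. Hence
$$
p-q\sim\frac{q(1-q)}{1-2\sigma}(r-1)\quad(\sigma<\tfrac12),\qquad
p-q\sim q(1-q)\,\tau\,(r-1)\quad(\sigma=\tfrac12).
$$

For the rest of the section assume $\sigma\le\frac12$ in case D. Write $p_N(s)$
and $h_N(s)$ for the values of $p$ and $h$ at $\tau=\log(N/s)$. We have shown
that, locally uniformly in $s>0$,
\begin{equation}\label{expand}
Np_N(s)=A_N+B_N(\chi(s)+o(1)),\qquad \frac{dh_N}{ds}=H_N(\eta(s)+o(1)).
\end{equation}
The entries are listed below. The letter $C$ stands for positive constants, and
$\Lambda_N=\frac\delta c\log N-\log\log N$.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{llllll}
\hline
&A_N&B_N&\chi(s)&H_N&\eta(s)\\ \hline
{\rm A},\ \rho<2&0&N^{2-\rho}&Cs^{\rho-1}&1&(\rho-1)/s\\
{\rm A},\ \rho=2&0&\log N&Cs&1&1/s\\
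{\rm C}&N/\Lambda_N&N/\Lambda_N^2&\frac\delta c\log s-C_0&1/\log N&1/s\\
{\rm D},\ \sigma<\frac12&qN&N^{1-\sigma}&C\epsilon s^\sigma&N^{-\sigma}&\sigma\epsilon s^{\sigma-1}\\
{\rm D},\ \sigma=\frac12&qN&\sqrt N\log N&C\epsilon s^\sigma&N^{-\sigma}&\sigma\epsilon s^{\sigma-1}\\ \hline
\end{array}
$$
In every row $B_NH_N\to\infty$, and $\eta$ has the sign of $d\chi/ds$. For
finite $x$, the conditions $(\vk-A_N)/B_N\to x$ and $g_N(\vk)\to x$ are
equivalent.

\begin{lemma}\label{continuous}
The family $(U^s)$, parametrized by $x=\chi(s)$, is tracked by $g_N$. Every
$U^s$ is extreme, and $\theta(U^s)$ is strictly decreasing in $x$.
\end{lemma}

\begin{proof}
Fix $s'\ne s$. Put $\Delta=h_N(s')-h_N(s)$ and $k'=A_N+B_N\chi(s')$. By
\eqref{free} and the definition of $p$,
$$
\log\sum_\vk\pi^s_N(\vk)e^{\vk\Delta}=\int_s^{s'}Np_N(z)\,dh_N(z)+O(1).
$$
Markov's inequality and \eqref{expand} give
$$
\pi_N^s\{(\vk-k')\Delta\ge0\}\le
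\exp\Bigl\{B_NH_N\Bigl(\int_s^{s'}(\chi(z)-\chi(s'))\,\eta(z)\,dz+o(1)\Bigr)+O(1)\Bigr\}.
$$
The integral is negative, so this probability tends to $0$. For large $N$ the
sign of $\Delta$ is that of $\chi(s')-\chi(s)$. Taking $s'$ on either side of
$s$, we conclude that $g_N\to\chi(s)$ in $\pi_N^s$--probability. Together with
\eqref{PW} this shows that the family is tracked. The function $\theta(U^s)$ is
thus monotone. It is analytic and nonconstant by Lemma \ref{density}, so it is
strictly monotone.

Suppose some $U^{s_0}$ is not extreme. All $U^s$ belong to $\partial\V$, so by
Lemma \ref{gaps}(b) those with $s$ near $s_0$ lie on one line segment. On a
level $n$ with at least three vertices there is then a nontrivial linear
relation $\sum_ke_km_{nk}(s)=0$, valid near $s_0$. By analyticity it holds for
all $s>0$. Taking Laplace transforms gives $\sum_ke_kr(t)^k=0$ for all $t<T$,
which is impossible because $r$ is nonconstant.
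\end{proof}

\section{Proofs of the main results}\label{P}

By Lemma \ref{gaps}(c), $\theta$ is a homeomorphism onto a closed set. In each
case we shall show that every regime listed in Theorem \ref{thm2} occurs and
leads to an extreme solution, and that different regimes lead to different
solutions. Any sequence of vertices has a subsequence in one of the regimes.
Theorem \ref{thm2} will therefore follow, and the list of extremes will be
complete. We use throughout that $\theta_N(\vk)\to1$ or $0$ implies convergence
to the corresponding trivial solution, by Lemma \ref{gaps}(a).

\medskip\noindent{\it Case A.} We have a {\it left family\/} of extremes:
$(W^m)$ if the left side is discrete, and $(U^s)$ otherwise. In the second
situation its $\theta$--values form an interval containing $(\theta^*,1)$, by
Lemma \ref{density}. In both situations their infimum $\theta_L$ is at most
$\theta^*$. By Lemmas \ref{discrete}, \ref{continuous} and \ref{squeeze}, a
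finite limit of $g_N(\vk)$ selects the corresponding member of the family, with
the limit $0$ selecting $W(1)$. If $g_N(\vk)\to\infty$, then
$\limsup\theta_N(\vk)\le\theta_L$. When $c\le d$ we have $\theta^*=0$, and the
proof is complete.

When $c>d$, reflection provides a right family whose $\theta$--values have
supremum $\theta_R\ge\theta^*$. Members of the left family are limits of
$V^{N\vk}$ along all levels with $\vk=o(N)$. Members of the right family are
such limits with $N-\vk=o(N)$. Lemma \ref{order} gives $\theta_L\ge\theta_R$,
so $\theta_L=\theta_R=\theta^*$. Since $\Theta$ is closed, it contains
$\theta^*$. If both statistics tend to infinity, then
$\theta_N(\vk)\to\theta^*$, and $V^{N\vk}\to W(\theta^*)$ by Lemma
\ref{gaps}(a).

\medskip\noindent{\it Case B.} This case is known \cite{Gn}, and the argument
is short. For $r>0$ the solution
\begin{equation}\label{WB}
W_{nk}=r^k\Big/\prod_{i=0}^{n-1}\bigl(\alpha+ai+r(\beta+ci)\bigr)
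\end{equation}
has independent steps and $\theta=\alpha/(\alpha+\beta r)$. By the strong law,
$g_N(K_N)$ tends to $cr/(a+cr)$ if $ac>0$, to $\beta r/(\alpha+\beta r)$ if
$a=c=0$, and to $\beta r/a$ if $a>0=c$. The family is therefore tracked by
$g_N$, using its own distributions. By Lemma \ref{squeeze} and (F) its members
are extreme. The endpoints of the range give the trivial solutions.

\medskip\noindent{\it Case C.} Here $\chi$ maps $(0,\infty)$ onto $\mathbb R$,
and $\theta(U^s)$ takes all values in $(0,1)$. Lemmas \ref{continuous} and
\ref{squeeze} give the result.

\medskip\noindent{\it Case D with $\sigma\le\frac12$.} Use the normalization
\eqref{norm} and put $\gamma=\alpha+\beta$. A solution of \eqref{LV} with $r<1$
gives a family indexed by $x<0$, whose $\theta$--values cover
$(\alpha/\gamma,1)$. A solution with $r>1$ gives a family indexed by $x>0$,
whose values cover $(0,\alpha/\gamma)$. The two families are ordered by Lemma
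\ref{squeeze}(a), so these are their exact ranges, and $\Theta=[0,1]$. The
regimes $x=-\infty,0,\infty$ give $\theta_N(\vk)\to1,\alpha/\gamma,0$. Lemma
\ref{gaps}(a) completes the proof.

\medskip\noindent{\it The solution $V^*$.} Let $(b-a)(c-d)>0$. The
normalization \eqref{norm} is then available, with $\sigma<0$ in case A. It
gives $L_{nk}+R_{nk}=\gamma+n$, and the law $\PP^*$ of $V^*$ is that of the urn
which steps right with probability $(\beta+cn+\sigma K_n)/(\gamma+n)$. For
$S_n=K_n-qn+(\beta-q\gamma)/\sigma$ we have
\begin{equation}\label{mart}
\EE^*(S_{n+1}\mid K_n)=\Bigl(1+\frac\sigma{\gamma+n}\Bigr)S_n ,
\end{equation}
and $S_{n+1}$ differs from this conditional mean by at most $1$. Hence
$$
\EE^*S_{n+1}^2\le\Bigl(1+\frac\sigma{\gamma+n}\Bigr)^2\EE^*S_n^2+1 .
$$
So $\EE^*S_n^2$ is $O(n)$ for $\sigma<\frac12$, and $O(n\log n)$ for
$\sigma=\frac12$. In case A this gives $K_N/N\to q\in(0,1)$ in probability. In
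case D with $\sigma\le\frac12$ it gives $g_N(K_N)\to0$ in probability. By what
we have proved, $W_\infty$ is nonrandom in both cases, so $V^*$ is extreme.

\section{End of proof: conditioned urns}\label{EOP}

Two cases remain. In both, the extremes arise by conditioning an urn on a
martingale limit.

\medskip\noindent{\it Case D with $\sigma>\frac12$.} By \eqref{mart}, the
sequence $M_n=S_n\Gamma(\gamma+n)/\Gamma(\gamma+n+\sigma)$ is a martingale. Its
increments are bounded by ${\rm const}\cdot n^{-\sigma}$, and these bounds are
square summable. So $g_N(K_N)$ converges almost surely to a nondegenerate
variable $\xi$ of finite variance, as in \cite{Fr}. The next proof uses the
Dirichlet decomposition of Chauvin, Mailler and Pouyanne \cite{CMP}, who showed
for integer parameters that $\xi$ has a continuous density. For smoothness see
also \cite{Le}.

\begin{lemma}\label{entire}
The measure $\PP^*(\xi\in dx,\,K_n=k)$ has a density $f_{nk}$ which extends to
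an entire function.
\end{lemma}

\begin{proof}
Given $K_N=\vk$, the content of the urn is
$(\alpha,\beta)+(N-\vk)(a,c)+\vk(b,d)$. Regard it as $N+1$ separate urns with
these initial contents, and put the mass added after each draw into the urn
from which the draw was made. Every draw adds mass $1$. The successive choices
of an urn therefore form a classical P\'olya sequence, which is independent of
the internal evolutions of the urns. Its limit frequencies
$(\zeta_0,\dots,\zeta_N)$ are Dirichlet$(\gamma,1,\dots,1)$. Thus,
conditionally on $K_N=\vk$,
$$
\xi=\sum_{i=0}^N\zeta_i^\sigma\xi_i ,
$$
where the $\xi_i$ are the limits for the separate urns. They are independent of
each other and of $\zeta$.

For $i\ge1$ the variable $\xi_i$ has one of two fixed nondegenerate laws.
Choose $\varepsilon>0$ and $\kappa<1$ so that both characteristic functions
have modulus at most $\kappa$ on $[\varepsilon/4,4\varepsilon]$. For large
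$|\omega|$ let $N=\lceil(|\omega|/\varepsilon)^{1/\sigma}\rceil$. Write
$\zeta_i=E_i/\sum_jE_j$ with independent $E_j$, where $E_0$ is gamma$(\gamma)$
and the others are standard exponential. Outside an event of probability
exponentially small in $N$, the sum lies in $[N/2,2N]$ and at least $N/10$ of
$E_1,\dots,E_N$ lie in $[1,2]$. For those indices
$|\omega|\zeta_i^\sigma\in[\varepsilon/4,4\varepsilon]$. Hence, for some $C>0$
and uniformly in $\vk$,
$$
|\EE^*(e^{i\omega\xi}\mid K_N=\vk)|=O\bigl(\exp(-C|\omega|^{1/\sigma})\bigr).
$$
By the Markov property the same bound holds for
$\EE^*(e^{i\omega\xi};K_n=k)$. Since $1/\sigma>1$, Fourier inversion gives an
entire density.
\end{proof}

The ratio $f_{nk}/f_{00}$ is meromorphic, and it is bounded on the real line,
so it is continuous there. Lemma \ref{cond} applies with $J=\mathbb R$ and
$Q^x_{nk}=f_{nk}(x)/(D_{nk}f_{00}(x))$. It remains to show that $\theta(Q^x)$
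takes all values in $(0,1)$.

Consider $U^s$ and $\pi_N^s$ for either type of solution in Section \ref{C}.
With respect to the $\PP^*$--law of $K_N$, the distribution $\pi^s_N$ has
density proportional to $\exp(h_N(s)K_N)$. By \eqref{rD},
$h_N(s)=O(N^{-\sigma})$. The density is therefore
$e^{\lambda_NM_N}/\EE^*e^{\lambda_NM_N}$ with $\lambda_N$ bounded. The
inequalities of Jensen and Azuma--Hoeffding show that these densities are
bounded in $L^2(\PP^*)$. Also $\theta_N(K_N)\to\theta(Q^\xi)$ in $L^2(\PP^*)$.
By \eqref{PW}, $\theta(U^s)$ lies in the closure of the interval
$\{\theta(Q^x):x\in\mathbb R\}$. The values $\theta(U^s)$ come arbitrarily
close to $0$ and to $1$, by Lemma \ref{density}. So this interval is $(0,1)$,
and Lemma \ref{squeeze} finishes the case.

\medskip\noindent{\it Case E.} We follow the idea used in \cite{GP} for
$\alpha=b$. Rescale so that $a=1$, and put $\sigma=1-b$. Since $c=0$, we may
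take $R_{nk}=\beta+\sigma k$ with any $\beta>0$. Then
$L_{nk}+R_{nk}=\gamma+n$, where $\gamma=\alpha+\beta$. Let $\PP^*$ be the law
of this urn. Writing $(z)_j$ for the rising factorial, a one--step computation
gives (compare \cite{Ja})
$$
\EE^*\bigl((K_N+\beta/\sigma)_j\mid K_n=k\bigr)
=(k+\beta/\sigma)_j\prod_{i=n}^{N-1}\Bigl(1+\frac{j\sigma}{\gamma+i}\Bigr).
$$
The case $j=1$ provides a positive martingale, so $K_N/N^\sigma$ converges
almost surely to some $\xi$. Given $K_n=k$, the moments of $\xi$ are
$(k+\beta/\sigma)_j\Gamma(\gamma+n)/\Gamma(\gamma+n+j\sigma)$, and they
determine its law.

For $\nu>0$ consider the Wright function
$$
\phi(\nu;x)=\sum_{j\ge0}\frac{(-x)^j}{j!\,\Gamma(\nu-j\sigma)}\,.
$$
For $x>0$ it is the value at $1$ of the convolution of $t^{\nu-1}/\Gamma(\nu)$
with the one--sided stable density whose Laplace transform is
$y\mapsto e^{-xy^\sigma}$. It is thus positive, and it satisfies the classical
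formula $\int_0^\infty x^{z-1}\phi(\nu;x)\,dx=\Gamma(z)/\Gamma(\nu+\sigma z)$
for $z>0$. Comparing moments, the density of $\xi$ given $K_n=k$ is
$$
\frac{\Gamma(\gamma+n)}{\Gamma(k+\beta/\sigma)}\,x^{k+\beta/\sigma-1}
\phi(\alpha+n-\sigma k;x).
$$
By Bayes' formula, conditioning on $\xi=x$ gives the law of the solution
\begin{equation}\label{WE}
Q^x_{nk}=(\sigma x)^k\,\phi(\alpha+n-\sigma k;x)/\phi(\alpha;x),
\end{equation}
written here for the equivalent triangle with $R_{nk}\equiv1$. Lemma \ref{cond}
applies with $J=(0,\infty)$. The family \eqref{WE} does not depend on $\beta$,
while $\EE^*\theta(Q^\xi)=\alpha/(\alpha+\beta)$. As $\beta$ is arbitrary,
$\theta(Q^x)$ takes all values in $(0,1)$, and Lemma \ref{squeeze} finishes the
case.

\medskip
Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are now proved. Corollary
\ref{tail} follows from (F). Indeed, for $\sigma\le\frac12$ the law of the urn
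is extreme (it is \eqref{WB} with $r=1$ when $\sigma=0$). For $\sigma>\frac12$
we have $W_\infty=Q^\xi$, and $x\mapsto Q^x$ is injective.

\section{Vanishing multiplicities}\label{T}

Urns from which balls may be removed lead to negative $a$ or $d$. Let
$\alpha,\beta,b,c>0$ and $d<0$, with $\beta/d$ and $c/d$ integers. If also
$a<0$, let $\alpha/a$ and $b/a$ be integers. Keep only the vertices that can be
reached from the root along edges of positive weight. At these vertices all
multiplicities are nonnegative.

\begin{theorem}\label{thm4}
If $0\le a<b$, then $\theta$ maps $\ex(\V)=\partial\V$ homeomorphically onto
the set $\Theta_L$ of Theorem \ref{thm1}. In the remaining cases
$\V=\partial\V$ is a single point. It is $V^*$ if $a<0$, and it is the solution
with $K_n\equiv0$ if $a\ge b$.
\end{theorem}

\begin{proof}
Rescale so that $d=-1$. There are infinitely many vertices with $R_{N\vk}=0$,
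and each is the rightmost one on its level. By the coupling of Lemma
\ref{order}, the laws given by their kernels decrease stochastically with $N$.
So these kernels converge to some $V^+\in\V$. Moreover, for every $V\in\V$ the
variable $K_n$ is stochastically no larger under $\PP_V$ than under
$\PP_{V^+}$.

To find $V^+$, solve
$$
\dot f_1=f_1^{a+1}f_2^{\,c},\qquad\dot f_2=f_1^{\,b},\qquad f_1(0)=1,\quad f_2(0)=0
$$
on the maximal interval $[0,T)$. Both functions increase, and
$f_1f_2\to\infty$ as $t\uparrow T$. The functions $X=\dot f_1/f_1$,
$Y=\dot f_2/f_2$, $Z=f_1^\alpha f_2^\beta$ solve \eqref{LV}, and
$F_{nk}=f_1^{L_{nk}}f_2^{R_{nk}}$. The first equality in \eqref{deriv}, taken
at $t=0$, gives the Taylor series
$$
F_{nk}(t)=\sum V^{N\vk}_{nk}D_{N\vk}\frac{t^{N-n}}{(N-n)!}\,,\qquad
Z^{(n)}(t)=\sum D_{N\vk}\frac{t^{N-n}}{(N-n)!}\,.
$$
The sums run over the vertices with $R_{N\vk}=0$ and $N\ge n$. By Pringsheim's
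theorem they converge on $[0,T)$.

As $t\uparrow T$, any finite number of terms becomes negligible. This is clear
if $T=\infty$, and it follows from $Z\to\infty$ otherwise. Hence
$$
V^+_{nk}=\lim_{t\uparrow T}\frac{F_{nk}(t)}{Z^{(n)}(t)}
=\lim_{t\uparrow T}\frac{r(t)^k}{G_n(r(t))}\,.
$$
The ratio $r=Y/X$ solves \eqref{ratio} with $w=\log(f_1f_2)$, starting from
$r=\infty$. It tends to $r^*$ if $b>a$, and to $0$ otherwise. So $V^+=V^*$ in
the first situation, and $V^+$ has $K_n\equiv0$ in the second.

This settles the case $a\ge b$. If $a<0$, reflection shows that $V^*$ is also a
stochastic lower bound for all solutions, so it is the only one.

Now let $0\le a<b$. The two trajectories used in Lemma \ref{order} stay in the
graph, so Section \ref{M} applies. The construction of the left family in
Sections \ref{D} and \ref{C} did not use the sign of $d$, and the auxiliary
triangle with $(\alpha,\beta)=(a,c)$ satisfies the present assumptions. The
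proof for case A in Section \ref{P} therefore goes through. The role of the
right family is taken by the bound $\theta(V)\ge\theta(V^+)=\theta^*$, which
holds for all $V\in\V$.
\end{proof}

\section{Concluding remarks}

\subsection{Descents and peaks}

For the Eulerian triangle, \eqref{series} is solved by $\Phi=1/(1-z)$,
$\Psi=z\Phi$, $\Xi=\Phi^2$. Formula \eqref{Wm} becomes
$\binom{n+1+m-k}{n+1}/(m+1)^{n+1}$. This is the bucket sorting solution of
\cite{GO}, where the levels are numbered from $1$.

Permutations of $n+2$ letters counted by interior peaks have $L_{nk}=2k+2$ and
$R_{nk}=n-2k+1$. With $y=z/4$ one checks that $\Phi=(1+y)/(1-y)$,
$\Psi=4y/(1-y^2)$ and $\Xi=(1+y)/(1-y)^3$. Theorem \ref{thm4} gives
$$
\Theta=\Bigl\{\frac23+\frac1{3(m+1)^2}:\ m=0,1,\dots\Bigr\}\cup\Bigl\{\frac23\Bigr\},
$$
and the point $\frac23$ corresponds to uniform permutations. Laws for which the
number of peaks is sufficient also arise from the shelf shuffles of \cite{DFH}.

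\subsection{Friedman's urn}

Let $a=d$ and $b=c>0$, so that $\sigma=(a-b)/(a+b)\in[-1,1)$. The endpoint
$\sigma=-1$ contains the Eulerian triangle. The excluded endpoint $\sigma=1$ is
P\'olya's urn, whose boundary was found in \cite{BK}. Besides the familiar
transition at $\sigma=\frac12$, there are two more. The boundary is countable
exactly when $\sigma<-\frac13$. For $-\frac13\le\sigma<0$ it is an interval.
Under every nontrivial extreme law other than that of the urn, one colour is
then drawn of order $n^{(1+3\sigma)/(1+\sigma)}$ times, or $\log n$ times if
$\sigma=-\frac13$. For $\sigma>0$, all nontrivial extreme laws have
$K_n/n\to\frac12$, and they are distinguished by the second term in the
asymptotics of $K_n$.

\subsection{More colours}

The system \eqref{LV} and the identity \eqref{deriv} have evident analogues for
any number of colours. The levels are then no longer totally ordered, so the
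arguments of Section \ref{M} do not apply. We have not determined the boundary
in that setting.

\end{document}
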